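\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Zb}{Z^{\mathrm{bir}}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
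\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[The birational monodromy conjecture]{A counterexample to the birational monodromy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The birational zeta function of a reduced polynomial, due to Biesbrouck, Budur, Nicaise and Veys, is an analogue of the motivic zeta function built from a minimal model. The birational monodromy conjecture predicts that each of its poles gives a monodromy eigenvalue. We disprove this for complex polynomials in any number $n\ge 23$ of variables. The offending pole comes from a two-parameter family of sextic del Pezzo surfaces through a fixed curve of genus one. To pass from this family to a polynomial, we prove a general realization theorem for log Calabi--Yau pairs whose interior has stably trivial tangent bundle.
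\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every divisor on a log resolution of a complex polynomial $F$ gives a candidate pole for the motivic zeta function of $F$, and most of these candidates cancel. The monodromy conjecture of Igusa, Denef and Loeser \cite{DL} predicts that if $s_0$ does not cancel, then $\exp(2\pi i s_0)$ is an eigenvalue of the monodromy of $F$ at some point of its zero locus. Loeser \cite{Loeser} proved this for plane curves; see \cite{Veys} for a survey.

The case of curves is helped by the existence of a minimal log resolution, and it is natural to try minimal models, that is, dlt modifications, as a substitute in higher dimension. Xu \cite{Xu} defined a motivic zeta function in this way, but it depends on the chosen model \cite{NPV}. Biesbrouck, Budur, Nicaise and Veys \cite{BBNV} found that one does obtain an invariant by recording only the birational types of the strata. Their \emph{birational zeta function} $\Zb_F(T)$ also has an intrinsic description in terms of contact loci of arcs. They asked whether its poles give monodromy eigenvalues, and called this the \emph{birational monodromy conjecture} \cite[Question 1.5]{BBNV}.

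The evidence so far has been positive. For germs of plane curves the conjecture is proved in \cite{BBNV}. In every dimension, Budur, Shi and Zuo \cite[Theorem 1.3]{BSZ} recently showed that each boundary divisor of the log canonical model gives a root of the Bernstein--Sato polynomial, and hence an eigenvalue. This leaves only the divisors of a dlt modification that are contracted on the log canonical model. In this paper we show that such a divisor can give a pole without giving an eigenvalue, so that the conjecture is false.

The divisor in our example is built from a fourfold $V$ over a function field, with a fibration $V\to\PP^1\times\PP^1$ in del Pezzo surfaces of degree six. All fibres contain the same anticanonical curve. Such families go back to work of Looijenga \cite{Looijenga} and M\'erindol \cite{Merindol}. What is special about degree six is that the root system $A_2\times A_1$ is reducible. As a result, the two coordinates $x,y$ on the base control different singular points of the fibre, and the Euler characteristic of the fibre is a function of $x$ plus a function of $y$. Its Euler integral over $\Gm^2$ is therefore zero, and this removes the eigenvalue. Birational types are not additive in this way. One of the four fibres over $\{0,\infty\}^2$ has index $6$, while the other three have points of degree at most $3$. So one stable birational type occurs at a single corner, and its contribution to the zeta function has nothing to cancel against.

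That log canonical Calabi--Yau pairs can vary birationally over a torus was discovered in \cite{BFPT}. Isolating one stable birational type in a sum over strata is a device familiar from work on stable rationality, such as \cite{NO}. For the arithmetic of sextic del Pezzo surfaces, see \cite{Blunk,AB}.

The cone over $V$ is singular, whereas the conjecture concerns reduced divisors on smooth varieties. To bridge this gap, we write the interior of the cone as a complete intersection and combine its equations with a function vanishing to high order on the boundary. This requires the interior to have stably trivial tangent bundle, which we deduce from Kuznetsov's description \cite{Kuznetsov} of the derived category of a family of sextic del Pezzo surfaces.

\medskip

The rest of Section~\ref{sec:intro} states the main theorem and collects the definitions and standard facts that we need. Section~\ref{sec:family} constructs $V$. Section~\ref{sec:real}, which is independent of Section~\ref{sec:family}, contains the realization theorem. In Section~\ref{sec:app} we apply it to the cone over $V$.

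\subsection{Summary of the results}

Our main result is the following.

\begin{thm}[A pole without an eigenvalue]\label{thm:main}
For every $n\ge 23$ there exist an irreducible polynomial $F\in\CC[x_1,\dots,x_n]$ and a rational number $s_0$ such that:
\begin{enumerate}
\item $s_0$ is a pole of $\Zb_F(T)$;
\item $\exp(2\pi i s_0)$ is not an eigenvalue of the monodromy on any cohomology group of the Milnor fibre of $F$ at any point of $F^{-1}(0)$.
\end{enumerate}
\end{thm}

By the theorem of Malgrange and Kashiwara, $s_0$ is then not a root of the Bernstein--Sato polynomial of $F$ either. The ingredients of the proof are located as follows.

\medskip
\noindent
\begin{tabular}{@{}ll}
Sextic del Pezzo surfaces through a fixed curve & Proposition~\ref{prop:univ}\\
Euler characteristic, indices and tangent bundle & Theorem~\ref{thm:V}\\
Realization of a pair by a polynomial & Theorem~\ref{thm:real}\\
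The cone over $V$ and its strata & Lemmas~\ref{lem:cone}, \ref{lem:strata}
\end{tabular}
\medskip

\begin{rem}
We have not tried to minimize $n$. Our polynomials have non-isolated singularities and depend on general choices. We do not claim that $s_0$ is a pole of the motivic zeta function, so Theorem~\ref{thm:main} does not contradict the conjecture of Igusa, Denef and Loeser.
\end{rem}

\subsection{Basic definitions: birational zeta functions and their poles}

Varieties are irreducible, and they are complex unless another base field is named. We use the language of \cite{KM} for pairs, and write ``snc'' for ``simple normal crossings''. A \emph{stratum} of a reduced divisor is an irreducible component of an intersection of one or more of its components.

Let $\ZZ[\Bir]$ be the free abelian group on the birational classes $\{W\}$ of varieties, made into a ring by the cartesian product. Put $\cL=\{\Aff^1\}$ and $\mathbf B=\ZZ[\Bir][\cL^{-1}]$.

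\begin{defn}[Birational zeta function]
Let $F$ be a reduced non-constant polynomial on $X=\Aff^n$. A \emph{dlt modification} of $F$ is a proper birational morphism $\mu\colon Y\to X$ such that $(Y,\Delta)$ is dlt and $K_Y+\Delta$ is $\mu$-nef, where $\Delta=\sum E_i$ is the sum of the strict transform of $\{F=0\}$ and all exceptional divisors. Put $N_i=\ord_{E_i}F$ and $\nu_i=1+\ord_{E_i}\mu^*dx$, where $dx=dx_1\wedge\dots\wedge dx_n$. Then
\begin{equation}\label{eq:Z}
\Zb_F(T)=\sum_W\{W\}\prod_{E_i\supset W}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1}\ \in\mathbf B[[T]],
\end{equation}
where $W$ runs over the strata of $\Delta$.
\end{defn}

By \cite[Theorem 1.4]{BBNV}, this series does not depend on $\mu$. As its coefficients do not lie in a field, the notion of a pole needs a convention. We use the most demanding one: \emph{every} presentation of the series must involve $s_0$.

\begin{defn}[Poles]
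A rational number $s_0$ is a \emph{pole} of $\Zb_F(T)$ if this series does not lie in the subring of $\mathbf B[[T]]$ generated by $\mathbf B[T]$ and the series $(1-\cL^{-a}T^b)^{-1}$ with $a\in\ZZ$, $b\in\ZZ_{>0}$ and $-a/b\ne s_0$.
\end{defn}

\begin{notn}
For a variety $Q$, put $\epsilon_Q\{W\}=2^{\dim W}$ if $W$ is stably birational to $Q$, and $\epsilon_Q\{W\}=0$ otherwise. This extends to an additive map $\epsilon_Q\colon\mathbf B\to\QQ$ with $\epsilon_Q(\cL z)=2\epsilon_Q(z)$. We apply it to power series coefficientwise.
\end{notn}

\begin{lem}[Detecting poles]\label{lem:pole}
If the rational function $\epsilon_Q(\Zb_F)\in\QQ(T)$ has a pole at $T=2^{-s_0}$ for some $Q$, then $s_0$ is a pole of $\Zb_F(T)$.
\end{lem}

\begin{proof}
Otherwise $\Zb_F$ becomes a polynomial after multiplication by factors $1-\cL^{-a}T^b$ with $-a/b\ne s_0$. The same then holds for $\epsilon_Q(\Zb_F)$ and the factors $1-2^{-a}T^b$, none of which vanishes at $2^{-s_0}$.
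\end{proof}

\subsection{Nearby cycles}

Let $\phi$ be a non-zero regular function on a variety $Y$, and let $\lambda\in\CC^\times$. We write $\psi_{\phi,\lambda}$ for the generalized $\lambda$-eigenspace of the monodromy on the nearby cycles of the constant sheaf $\CC_Y$. Its stalk at $y$ computes the generalized $\lambda$-eigenspace in the cohomology of the Milnor fibre at $y$. So part (2) of Theorem~\ref{thm:main} says that $\psi_{F,\lambda}=0$ for $\lambda=\exp(2\pi i s_0)$.

\begin{prop}[Basic properties]\label{prop:psi}
Let $\sigma\colon Y'\to Y$ be proper.
\begin{enumerate}
\item If $\sigma$ is an isomorphism over $\{\phi\ne0\}$, then $\psi_{\phi,\lambda}=R\sigma_*\psi_{\phi\circ\sigma,\lambda}$. If over $\{\phi\ne0\}$ it is a birational morphism of smooth varieties, then the left side is a direct summand of the right side.
\item The stalks of $\psi_{\phi,\lambda}$ are unchanged by smooth pull-back and by multiplying $\phi$ by a unit. For $M\ge1$, the complexes $\psi_{\phi^M,\lambda}$ and $\psi_{\phi,\lambda^M}$ have isomorphic stalks.
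\item Suppose that the circle acts holomorphically on the germ $(Y,y)$ with $\phi(t\cdot z)=t^m\phi(z)$, and that $\lambda^m\ne1$. Then $(\psi_{\phi,\lambda})_y=0$. This applies if $Y$ is smooth, $\dv\phi$ has snc support, and $y$ lies on a component of multiplicity $m$.
\item Suppose that $\sigma$ is an isomorphism over $\{\phi\ne0\}$, that $Y'$ is smooth, and that $\dv(\phi\circ\sigma)=\sum m_iE_i$ has snc support. Put $E_i^\circ=E_i\setminus\bigcup_{j\ne i}E_j$. If
\[
\sum_{i\,:\,\lambda^{m_i}=1}\chi\bigl(E_i^\circ\cap\sigma^{-1}(y)\bigr)=0\qquad\text{for all }y\in\phi^{-1}(0),
\]
then $\psi_{\phi,\lambda}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) are standard; see \cite[\S4.2]{Dimca}. In (3), the monodromy is induced by the action of $\exp(2\pi i/m)$, so its $m$-th power is trivial. Part (4) is an argument of Denef \cite{Denef}. By A'Campo's formula \cite{ACampo}, the displayed sum is the Euler characteristic of $(\psi_{\phi,\lambda})_y$. Since $\{\phi\ne0\}$ is smooth, $\psi_{\phi,\lambda}$ is a shifted perverse sheaf. If it were non-zero, its stalk at a general point of a component of its support would be non-zero and concentrated in one degree.
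\end{proof}

\subsection{The index}

The \emph{index} of a smooth projective variety over a field is the greatest common divisor of the degrees of its closed points. It is a stable birational invariant over that field. For a complex variety $W$, let $W\dashrightarrow R(W)$ be the maximal rationally connected fibration \cite[IV.5]{KollarRC}, and let $\ind(W)$ be the index of a smooth projective model of its generic fibre. Both $\dim R(W)$ and $\ind(W)$ are stable birational invariants of $W$.

\begin{lem}\label{lem:index}
Let $B$ and $H$ be non-uniruled varieties. Let $W\to B$ be a dominant morphism whose generic fibre $W_k$, where $k=\CC(B)$, is smooth, projective and geometrically rationally connected. Then $R(W\times H)=B\times H$, and $\ind(W\times H)$ is the index of $W_k$.
\end{lem}

\begin{proof}
The general fibre of $W\times H\to B\times H$ is rationally connected and the base is not uniruled, which gives the first claim. The index of $W_k$ does not change over $k(H)$, since zero-cycles can be specialized at a smooth $k$-point of $H_k$.
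\end{proof}

\section{Sextic del Pezzo surfaces through a genus one curve}\label{sec:family}

\subsection{Results about the family}

Our sextic del Pezzo surfaces are allowed to have Du Val singularities. They are rational and anticanonically embedded in $\PP^6$. Put $P=\PP^1\times\PP^1$. Given $\pi\colon V\to P$ and $i,j\in\{0,\infty\}$, we write
\[
V_{i*}=\pi^{-1}(\{i\}\times\PP^1),\qquad V_{*j}=\pi^{-1}(\PP^1\times\{j\}),\qquad V_{ij}=\pi^{-1}(i,j).
\]

\begin{thm}[The fourfold]\label{thm:V}
There is a non-uniruled variety $B$ of dimension $5$ such that the following exist over $k=\CC(B)$: a smooth projective curve $S$ of genus one with a line bundle $L$ of degree $6$, a smooth projective fourfold $V$, a flat morphism $\pi\colon V\to P$, and an embedding of $\cS=S\times P$ in $V$ over $P$. They have the following properties.
\begin{enumerate}
\item The geometric fibres of $\pi$ are sextic del Pezzo surfaces with anticanonical divisor $S$. The normal bundle of $\cS$ is $L\boxtimes\cO(-1,-1)$.
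\item The divisor $D=\cS+V_{0*}+V_{\infty*}+V_{*0}+V_{*\infty}$ is snc, and $K_V+D\sim0$.
\item The affine variety $U=V\setminus D$ has geometric Euler characteristic $0$.
\item The surface $V_{00}$ has index $6$. Each of $V_{0\infty}$, $V_{\infty0}$ and $V_{\infty\infty}$ has a point of degree at most $3$.
\item The tangent bundle of $U$ is stably trivial.
\end{enumerate}
\end{thm}

We obtain $V$ by restricting a family over $\PP^2\times\PP^1$. Over $\CC$ that family is classical, see \cite{Looijenga,Merindol}. We need it for curves without rational points, so we include a construction.

\begin{notn}
Let $S$ be a smooth projective curve of genus one over a field of characteristic $0$, and let $L$ be a line bundle of degree $6$ on $S$. Put $J_d=\Pic^d_S$, written additively, so that $J_1=S$. Let
\[
\widetilde\Pi=\{(\alpha_1,\alpha_2,\alpha_3,\gamma_1,\gamma_2)\in J_2^3\times J_3^2\mid
\alpha_1+\alpha_2+\alpha_3=\gamma_1+\gamma_2=L\}.
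\]
The group $\Gamma=\mathfrak S_3\times\mathfrak S_2$ permutes the entries, with quotient $\Pi=\Pi_2\times\Pi_3$. Over the algebraic closure, $\Pi_2\cong\PP^2$ is a complete linear system of degree $3$ on $J_2$, and $\Pi_3\cong\PP^1$ is one of degree $2$ on $J_3$.

On a blow-up of the plane in three points, with standard classes $\ell,e_1,e_2,e_3$, the \emph{conic classes} are the $\ell-e_i$, and the \emph{cubic classes} are $\ell$ and $2\ell-e_1-e_2-e_3$.
\end{notn}

\begin{prop}[The family over $\Pi$]\label{prop:univ}
There is a flat projective family $\cV\to\Pi$ of sextic del Pezzo surfaces containing $S\times\Pi$ as a relative anticanonical Cartier divisor, with the following properties.
\begin{enumerate}
\item Let $(x,y)$ be a geometric point of $\Pi$, and write $\#x$ and $\#y$ for the numbers of distinct points in the divisors $x$ and $y$. Then $\cV_{x,y}$ has Euler characteristic $1+\#x+\#y$.
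\item If $x$ and $y$ are reduced, then $\cV_{x,y}$ is smooth. Its conic classes restrict on $S$ to the points of $x$, and its cubic classes to the points of $y$.
\item Over the algebraic closure, the normal bundle of $S\times\Pi$ is $L\boxtimes\cO(-1,-1)$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:univ}}

We need two elementary lemmas.

\begin{lem}\label{lem:rigid}
An automorphism of a sextic del Pezzo surface $Y$ that fixes a smooth anticanonical curve pointwise is trivial.
\end{lem}

\begin{proof}
Work over an algebraically closed field. The automorphism extends to $\PP^6$ and fixes a hyperplane pointwise. If it is non-trivial, it preserves all lines through some point $o$. The surface $Y$ is not a cone, because it is rational and its general hyperplane section has genus one. So projection from $o$ has finite degree at least $2$ on $Y$. The image is then a surface of degree at most $3$ that spans $\PP^5$, which is impossible.
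\end{proof}

\begin{lem}\label{lem:poinc}
Let $\cP$ be a Poincar\'e line bundle on $S\times J_d$, and let $d'$ be its degree on the fibres over $S$. Then its derived push-forward to either factor has degree $dd'-1$.
\end{lem}

\begin{proof}
Both factors have genus one, so both degrees equal $\chi(\cP)=\cP^2/2$. Over the algebraic closure, identify $J_d$ with $S$. Then $\cP$ is numerically the diagonal plus $d-1$ fibres of one projection and $d'-1$ fibres of the other. Hence $\cP^2/2=(d-1)+(d'-1)+(d-1)(d'-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:univ}]
\emph{A family over $\widetilde\Pi$.}
The linear systems $|\gamma_1|$ embed $S\times\widetilde\Pi$ as a family of cubics in a Severi--Brauer scheme of relative dimension $2$ over $\widetilde\Pi$. Blow up, one after the other, the sections $q_i=\gamma_1-\alpha_i\in S$ of the successive strict transforms of $S\times\widetilde\Pi$. This gives a smooth family $\tilde\pi\colon\widetilde\cV\to\widetilde\Pi$ containing $\widetilde\cS=S\times\widetilde\Pi$.

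In each fibre, $S$ is anticanonical with normal bundle $3\gamma_1-\sum q_i=L$. So the fibres are weak del Pezzo surfaces of degree $6$. The conic classes restrict to the $\alpha_i$ and the cubic classes to the $\gamma_j$. The $(-2)$-curves are of two kinds, see \cite[\S2.1]{Kuznetsov}. There are $3-\#\{\alpha_1,\alpha_2,\alpha_3\}$ coming from infinitely near points. There is one more exactly when $q_1+q_2+q_3=\gamma_1$, that is, when $\gamma_1=\gamma_2$. Each contraction of a $(-2)$-curve lowers the Euler characteristic by one, starting from $6$. So the anticanonical models of the fibres satisfy (1) and (2).

These models are the fibres of $\operatorname{Proj}\cR$, where $\cR=\bigoplus_{m\ge0}\tilde\pi_*\cO(m\widetilde\cS)$. Indeed, by Kawamata--Viehweg vanishing, $\cR$ is locally free and commutes with base change. It is generated in degree one.

\emph{The action of $\Gamma$.}
On the generic fibre, permuting the $\alpha_i$ renumbers the three points, and exchanging the $\gamma_j$ amounts to contracting the other triple of disjoint lines. So each $w\in\Gamma$ lifts to a birational self-map of $\widetilde\cV$ which is an isomorphism on generic fibres and the identity on the factor $S$ of $\widetilde\cS$. The lifts are unique by Lemma~\ref{lem:rigid}, so they are defined over the ground field and form an action.

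We claim that $w$ contracts no divisor. The bundle $\omega_{\widetilde\cV/\widetilde\Pi}(\widetilde\cS)$ is trivial on the fibres and on $\widetilde\cS$. It therefore has a unique generator $\Omega$ whose residue is a fixed non-zero $1$-form on $S$, and $w$ preserves $\Omega$. Let $\Theta\subset\widetilde\Pi$ be a prime divisor. Over the generic point of $\Theta$, the map $w$ is then crepant between the snc pairs with boundaries $\widetilde\cS+\tilde\pi^*\Theta$ and $\widetilde\cS+\tilde\pi^*w(\Theta)$. So it maps $\tilde\pi^*\Theta$ dominantly to a stratum lying over $w(\Theta)$, which is either $\tilde\pi^*w(\Theta)$ or $S\times w(\Theta)$. A rational surface cannot dominate $S$, so the second case does not occur. This proves the claim.

Thus $\Gamma$ acts by isomorphisms in codimension one, and hence it acts on $\cR$.

\emph{Descent.}
The stabilizer of a geometric point of $\widetilde\Pi$ fixes $S$ pointwise in the fibre of $\operatorname{Proj}\cR$. By Lemma~\ref{lem:rigid}, it acts on the fibre of $\cR_1$ by scalars. It also fixes the canonical section of $\cO(\widetilde\cS)$, so it acts trivially on the fibre of $\cR$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, $\cR$ is the pull-back of a locally free graded algebra on $\Pi$. Let $\cV$ be its Proj. The canonical section cuts out $\widetilde\cS/\Gamma=S\times\Pi$. As before, $\omega_{\cV/\Pi}(S\times\Pi)$ is trivial.

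\emph{The normal bundle.}
Over the algebraic closure, fix $s\in S$. On $\{s\}\times\widetilde\Pi$, the normal bundle is the relative anticanonical bundle of the family of planes, twisted by $-\sum_i\{q_i=s\}$.

For fixed $\gamma_1$ the plane is constant, and $\sum_i\{\alpha_i=\gamma_1-s\}$ is the pull-back of a line in $\Pi_2$. So the degree along $\Pi_2$ is $-1$.

Now fix the $\alpha_i$. Let $\cP$ be the Poincar\'e bundle on $S\times J_3$ that is trivial on $\{s\}\times J_3$, and let $\mathcal W$ be its push-forward to $J_3$. Then $\deg\mathcal W=-1$ by Lemma~\ref{lem:poinc}. The relative anticanonical bundle $\cO(3)\otimes\det\mathcal W^{-1}$ of the family of planes has degree $1$ on $\{s\}\times J_3$, so the normal bundle has degree $1-3=-2$ there. Since $J_3\to\Pi_3$ has degree $2$, this proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:V}}

We use the following results of Kuznetsov.

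\begin{thm}[{\cite[Theorems 4.5 and 5.2, Proposition 5.12]{Kuznetsov}}]\label{thm:kuz}
Let $\pi\colon V\to P'$ be a flat projective family of sextic del Pezzo surfaces over a smooth variety $P'$ in characteristic $0$. For $d=2,3$ there are a finite flat morphism $Z_d\to P'$ of degree $6/d$, a Brauer class $\beta_d$ on $Z_d$, and a $\beta_d^{-1}$-twisted sheaf $\cE_d$ on $V\times_{P'}Z_d$, flat over $Z_d$. They are compatible with base change, and the following hold.
\begin{enumerate}
\item The sheaves parametrized by $Z_d$ are the push-forwards, from the minimal resolutions of the fibres, of the line bundles in the conic classes if $d=2$, and in the cubic classes if $d=3$.
\item The Fourier--Mukai functors $\Phi_d$ with kernels $\cE_d$ are fully faithful and give a semiorthogonal decomposition
\[
D^b(V)=\langle\pi^*D^b(P'),\ \Phi_2D^b(Z_2,\beta_2),\ \Phi_3D^b(Z_3,\beta_3)\rangle.
\]
\item $V$ is smooth if and only if $Z_2$ and $Z_3$ are smooth.
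\end{enumerate}
\end{thm}

The curve $S$ is provided by the next lemma.

\begin{lem}\label{lem:S}
There are a finitely generated field $k_1/\CC$ of transcendence degree $2$ and a genus one curve $S$ over $k_1$ with $\Pic(S)=\ZZ L$ and $\deg L=6$. For $d=2,3$, there is a vector bundle $\cF_d$ on $S$ with determinant $L$ which geometrically is a sum of $6/d$ distinct line bundles of degree $d$.
\end{lem}

\begin{proof}
The group $\Gamma$ is dihedral of order $12$. It acts faithfully on $\PP^1$, so it is a Galois group over a field $k_0\cong\CC(u)$. It also acts on the smooth toric sextic del Pezzo surface through the symmetries of the hexagon, and the invariant divisor classes are the multiples of the canonical class. Twisting gives a sextic del Pezzo surface $Y$ over $k_0$ with $\Pic(Y)=\ZZ K_Y$.

The pairs consisting of an anticanonical pencil and one of its base points form a Grassmann bundle over $Y$. So by Hilbert's irreducibility theorem there is a pencil whose base scheme is one reduced closed point. Let $S$ be its generic member. The Picard group of the blow-up of $Y$ in this point is generated by $-K_Y$ and the exceptional divisor. Both restrict to the same class $L$ on the generic fibre $S$, so $\Pic(S)=\ZZ L$.

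Put $r=6/d$. Over $\bar k_1$, a sum of $r$ distinct line bundles of degree $d$ with product $L$ is globally generated, so it is an extension of $L$ by $\cO^{r-1}$. By Atiyah's classification \cite{Atiyah}, the bundles of this kind are the semistable ones with distinct Jordan--H\"older factors. They thus form a non-empty open subset of the affine space $\operatorname{Ext}^1(L,\cO^{r-1})$. Take for $\cF_d$ a $k_1$-point of this subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Take $S$ as in Lemma~\ref{lem:S}. The summands of $\cF_2$ and $\cF_3$ define $k_1$-points $x_\infty\in\Pi_2$ and $y_\infty\in\Pi_3$. In particular $\Pi\cong\PP^2\times\PP^1$ over $k_1$. Let $k_2=k_1(\Pi)$, and let $(x_0,y_0)\in\Pi(k_2)$ be the generic point. A purely transcendental extension does not change $\Pic(S)$, so $\Pic(S)=\ZZ L$ over $k_2$ as well.

We prove (1)--(5) over $k_2$, which is enough. Indeed, let $B$ be a cyclic cover of degree $5$ of a smooth projective model of $k_2$, branched along a smooth and sufficiently ample divisor. It is of general type and has dimension $5$. Properties (1)--(5) persist over $\CC(B)$; for (4), use that $5$ is prime to $6$.

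The divisors $x_0,x_\infty,y_0,y_\infty$ are reduced, and $x_0$ is disjoint from $x_\infty$. So the line $P_2\subset\Pi_2$ through $x_0$ and $x_\infty$ is a pencil without base points. Put $P_3=\Pi_3$. The two pencils give finite maps $J_d\to P_d$ of degree $6/d$. Identify $P_2\times P_3$ with $P$ so that $(x_i,y_j)=(i,j)$, and let $V$ be the restriction of $\cV$ to $P$. Then (1) holds by Proposition~\ref{prop:univ}.

\smallskip
\emph{Smoothness and (2).}
Apply Theorem~\ref{thm:kuz} to $\pi$. As $S$ lies in the smooth locus of each fibre, $\cE_d$ restricts to a twisted line bundle on $S\times Z_d$. This defines a morphism $Z_d\to J_d\times P$. By Proposition~\ref{prop:univ}(2), it identifies the generic fibre of $Z_d$ with that of $J_d\times_{P_d}P$. Being flat over $P$, the scheme $Z_d$ is therefore integral, and it is finite and birational over the smooth surface $J_d\times_{P_d}P$. Hence
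\begin{equation}\label{eq:Zd}
Z_2=J_2\times P_3,\qquad Z_3=P_2\times J_3.
\end{equation}
These are smooth, and so are their restrictions to the four boundary lines of $P$. Thus $V$, the $V_{i*}$ and the $V_{*j}$ are smooth. The surfaces $V_{ij}$ are smooth too, and $\pi$ is smooth along $\cS$. So $D$ is snc. It is anticanonical because $\omega_{V/P}(\cS)$ is trivial and the four lines are anticanonical on $P$.

\smallskip
\emph{Proof of (3).}
Let $P^\circ=\Gm^2\subset P$ and $V^\circ=\pi^{-1}(P^\circ)$. Then $U=V^\circ\setminus\cS$, which is affine because $\cS$ is relatively ample. Since $\chi(S)=0$, Proposition~\ref{prop:univ}(1) gives
\[
\chi(U)=\int_{\Gm^2}(1+\#x+\#y)\,d\chi .
\]
Each of the three terms is independent of one of the two coordinates, and $\chi(\Gm)=0$. So $\chi(U)=0$.

\smallskip
\emph{Proof of (4).}
The index of $V_{00}$ divides $K_{V_{00}}^2=6$. Suppose that it is prime to $d$, where $d\in\{2,3\}$. Let $k'$ be the field of definition of one conic class if $d=2$, and of one cubic class if $d=3$. It is the function field over $k_1$ of the universal divisor in $J_d\times\Pi$, so it is purely transcendental over $k_1(J_d)$.

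The obstruction to representing this class by a line bundle lies in $\operatorname{Br}(k')$. It is killed by $d$, because the linear system is a Severi--Brauer variety of dimension $d-1$. It is also killed by the index. So it vanishes. Restricting to $S$, we see that the generic point of $J_d$ is represented by a line bundle over $k'$, and hence over $k_1(J_d)$. This extends to a Poincar\'e bundle on $S\times J_d$ over $k_1$. By Lemma~\ref{lem:poinc}, $S$ then has a line bundle of degree prime to $d$, contradicting $\Pic(S)=\ZZ L$.

Next consider $V_{i\infty}$. Let $\gamma_1$ be a point of $y_\infty$, and let $k'=k_2(\gamma_1)$, of degree at most $2$. The corresponding summand of $\cF_3$ is Galois stable over $k'$, so it is a line bundle over $k'$. Hence $|\gamma_1|^\vee\cong\PP^2_{k'}$. The cubic class restricting to $\gamma_1$ maps $V_{i\infty}$ birationally onto this plane, so $V_{i\infty}$ has a $k'$-point.

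Finally consider $V_{\infty0}$. Choose a point $\alpha_1$ of $x_\infty$ such that $k'=k_2(\alpha_1)$ has degree $1$ or $3$. The other two points define an \'etale quadratic $k'$-algebra $k''$, over which they are line bundles, being summands of $\cF_2$. Their two conic fibrations map $V_{\infty0}$ birationally onto the Weil restriction of $\PP^1_{k''}$ to $k'$. This is $k'$-rational, so $V_{\infty0}$ has a $k'$-point.

\smallskip
\emph{Proof of (5).}
As $U$ is affine, it suffices to show that $K_0(U)=\ZZ$. Let $J_d^\circ\subset J_d$ be the preimage of $\Gm\subset P_d$. By \eqref{eq:Zd}, the part of $Z_d$ over $P^\circ$ is $Z_d^\circ=J_d^\circ\times\Gm$. Apply Theorem~\ref{thm:kuz}(2) over $P^\circ$, and let $\Phi_d^!$ be the right adjoint of $\Phi_d$. By semiorthogonality, the map
\[
(\Phi_2^!,\Phi_3^!)\colon K_0(V^\circ)\to K_0(Z_2^\circ,\beta_2)\oplus K_0(Z_3^\circ,\beta_3)
\]
has kernel $\pi^*K_0(P^\circ)=\ZZ[\cO]$. Let $\iota$ be the inclusion of $S\times P^\circ$ in $V^\circ$, and define
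\[
\theta_d\colon K_0(S)\to K_0(Z_d^\circ,\beta_d),\qquad \cF\mapsto\Phi_d^!\,\iota_*(\cF\boxtimes\cO).
\]
If $(\theta_2,\theta_3)$ is surjective, then $K_0(V^\circ)$ is generated by $[\cO]$ and by classes supported on $\cS$, and so $K_0(U)=\ZZ$.

The functor $\Phi_d^!\iota_*$ is right adjoint to $\iota^*\Phi_d$, whose kernel is the twisted line bundle $\cE_d|_{S\times Z_d^\circ}$. Duality for the finite flat map $Z_d^\circ\to P^\circ$ gives
\begin{equation}\label{eq:theta}
\theta_d(\cF)=R\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*\cF\otimes(\cE_d|_{S\times Z_d^\circ})^{-1}\bigr)\otimes\omega_{Z_d^\circ/P^\circ}.
\end{equation}
Let $\beta_d'\in\operatorname{Br}(J_d)$ be the class for which the Poincar\'e bundle on $S\times J_d$ is $(\beta'_d)^{-1}$-twisted. By the construction of \eqref{eq:Zd}, its pull-back differs from $\cE_d|_{S\times Z_d}$ by a twisted line bundle on $Z_d$. So up to tensoring with a twisted line bundle, which is an equivalence, $\theta_d$ is the composite
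\[
K_0(S)\to K_0(J_d,\beta'_d)\to K_0(J_d^\circ,\beta'_d)\to K_0(J_d^\circ\times\Gm,\beta'_d).
\]
The first arrow comes from the twisted Fourier--Mukai transform. This is an equivalence, as can be checked over the algebraic closure, where it is Mukai's theorem \cite{Mukai}; see also \cite{Caldararu}. The second arrow is onto because coherent twisted sheaves extend. The third is $K_0(\Lambda)\to K_0(\Lambda[t^{\pm1}])$ for an Azumaya algebra $\Lambda$ on the affine curve $J_d^\circ$, and it is bijective because $\Lambda$ is a regular noetherian ring \cite[Chapter XII]{Bass}. So each $\theta_d$ is surjective.

We also have $\theta_d(\cF_d)=0$. Indeed, the summands of $\cF_d$ lie outside $J_d^\circ$, so $R\operatorname{Hom}(\alpha,\cF_d)=0$ for every geometric point $\alpha$ of $J_d^\circ$, and \eqref{eq:theta} vanishes. In $K_0(S)=\ZZ\oplus\Pic(S)\cong\ZZ^2$, the classes of $\cF_2$ and $\cF_3$ are $(3,1)$ and $(2,1)$, which form a basis. Thus $\theta_2(\cF_3)$ and $\theta_3(\cF_2)$ generate the two targets, and $(\theta_2,\theta_3)$ is surjective.
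\end{proof}

\section{From pairs to polynomials}\label{sec:real}

\subsection{The realization theorem}

We now show how to reproduce the boundary strata of a log Calabi--Yau pair in the dlt modification of a polynomial, while keeping control of the monodromy.

\begin{defn}[Admissible data]
An \emph{admissible datum} consists of a closed subvariety $C\subset\Aff^{n-2}$ of dimension $d\ge1$, where $n\ge2d+3$, of polynomials $h_1,\dots,h_r$ whose product $h$ is non-zero on $C$, and of the blow-up $\rho\colon\widetilde C\to C$ of an ideal $\fj$ containing a power of $h$. We require that:
\begin{enumerate}
\item $\widetilde C$ is smooth, the reduced zero locus $E=\sum_{i\in I}E_i$ of $h$ on $\widetilde C$ is snc, and $K_{\widetilde C}+E\sim0$;
\item the tangent bundle of $C^\circ=C\setminus\{h=0\}$ is stably trivial.
\end{enumerate}
We put $c=n-d$ and $M=2n$.
\end{defn}

\begin{thm}[Realization]\label{thm:real}
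For every admissible datum there are negative integers $a_i$ ($i\in I$) and positive integers $b$ and $e_0$ with the following property. Let $g=\prod_jh_j^{e_j}$ with all $e_j\ge e_0$, and put
\[
m_i=\ord_{E_i}g,\qquad \Lambda_i(T)=\frac1{2^{\,cm_i+a_i}\,T^{-Mm_i}-1}.
\]
Then for every variety $Q$ there are an irreducible $F\in\CC[x_1,\dots,x_n]$ and a variety $H$ of general type such that the following hold.
\begin{enumerate}
\item For some $\delta\in\{0,1\}$,
\[
\epsilon_{Q\times H}(\Zb_F)=\frac{2^n}{2T^{-1}-1}\Bigl(\delta+\sum_W\prod_{E_i\supset W}\Lambda_i(T)\Bigr),
\]
where $W$ runs over the strata of $E$ such that $W\times H$ is stably birational to $Q\times H$.
\item If $\lambda^{Mb}\ne1$ and $\psi_{g,\lambda^M}=0$ on $C$, then $\psi_{F,\lambda}=0$ on $\Aff^n$.
\end{enumerate}
\end{thm}

It is essential that $b$ and the $a_i$ do not depend on the exponents $e_j$. The polynomial $F$ will be a general form of degree $M$ in $g$ and in equations for $C^\circ$. Letting a function that vanishes to high order govern the new eigenvalues is in the spirit of Iomdin's series of singularities \cite{Iomdin}.

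\subsection{Proof of Theorem \ref{thm:real}}

Put $X=\Aff^n$, and embed $C$ in $X$ by setting the last two coordinates equal to $0$. The first lemma is a well-known device; compare \cite{MohanKumar}.

\begin{lem}\label{lem:ci}
The ideal of $C^\circ$ in $\cO(X)[1/h]$ is generated by polynomials $f_1,\dots,f_c$ with $f_c=x_n$.
\end{lem}

\begin{proof}
Let $J$ be the ideal of $C^\circ$ in $\cO(\Aff^{n-2})[1/h]$. The module $J/J^2$ is stably free of rank $c-2>d$, so it is free by Bass's cancellation theorem \cite[Chapter IV]{Bass}. Lift a basis to $f_1,\dots,f_{c-2}\in J$. By Nakayama's lemma, some $\theta\in1+J$ satisfies $\theta J\subset(f_1,\dots,f_{c-2})$. Put $f_{c-1}=(1+x_{n-1})\theta-1$ and $f_c=x_n$. Modulo the $f_i$, the element $\theta$ is a unit, so $J=0$, so $\theta=1$, and so $x_{n-1}=0$. Finally, clear denominators by powers of $h$.
\end{proof}

We now fix the constants of the theorem. Let $\omega$ be the volume form on $C^\circ$ with $dx=\omega\wedge df_1\wedge\dots\wedge df_c$ along $C^\circ$, and put
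\[
a_i=1+\ord_{E_i}\omega.
\]
After multiplying $f_1$ by a power of $h$, all $a_i$ are negative.

Choose regular maps $\xi_j\colon C^\circ\to\CC^n$ with $df_i(\xi_j)=\delta_{ij}$. Choose $\ell\ge1$ such that all $h^\ell\xi_j$ are regular on $C$ and $h^\ell I_C\subset(f_1,\dots,f_c)$, where $I_C\subset\cO(X)$ is the ideal of $C$.

Let $\widehat X\to X$ be a log resolution of the ideals $(h)$ and $(f_1,\dots,f_c)$ which over $\{h\ne0\}$ is the blow-up of $C^\circ$. Write
\[
(f_1,\dots,f_c)\cO_{\widehat X}=\cO\Bigl(-G_0-\sum_{k\ge1}b_kG_k\Bigr),\qquad b_k\ge0.
\]
Here $G_0$ dominates $C$, the $G_k$ with $k\ge1$ are the components of $\{h=0\}$, and $G_0+\sum G_k$ is snc. Let $b$ be the product of the non-zero $b_k$. Let $e_0$ be larger than $2\ell$ and than all $b_k$.

Given $g$ as in the theorem, put $\fa=(g,f_1,\dots,f_c)$. Its zero locus lies in $\{h=x_n=0\}$, so it has codimension at least $2$. Let $Y\subset X\times\PP^c$ be the blow-up of $\fa$, with homogeneous coordinates $(z_0:\dots:z_c)=(g:f_1:\dots:f_c)$, and write $\fa\cO_Y=\cO(-\Xi)$. The chart $Y_0=\{z_0\ne0\}$ has coordinate ring $A=\cO(X)[f_1/g,\dots,f_c/g]$.

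The second lemma describes $Y_0$ along $\Xi$. It is a form of Tougeron's implicit function theorem \cite{Tougeron}.

\begin{lem}\label{lem:tube}
There is a blow-up $Y_0'\to Y_0$, with centre supported in $\Xi$, such that:
\begin{enumerate}
\item $Y_0'$ is smooth, and the reduced preimage $E_0'$ of $\Xi$ is an snc divisor isomorphic to $E\times\Aff^c$ over $\Aff^c\subset\PP^c$;
\item $K_{Y_0'}+E_0'$ is numerically trivial over $Y_0$;
\item along $E_i\times\Aff^c$ we have $\ord g=m_i$ and $1+\ord dx=cm_i+a_i$.
\end{enumerate}
Moreover, near each point of $\Xi\cap Y_0$, the variety $Y_0$ is analytically isomorphic to $C\times\Aff^c$, in such a way that $g$ corresponds to a unit times $g|_C$.
\end{lem}

\begin{proof}
Put $A'=\cO(C)[t_1,\dots,t_c]$, and define
\[
\tau\colon C\times\Aff^c\to X,\qquad \tau(x,t)=x+g(x)\sum_jt_j\xi_j(x).
\]
The coordinates of $\tau(x,t)-x$ lie in $(g/h^\ell)A'$, and $h^{2\ell+1}$ divides $g$. So Taylor's formula gives
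\[
\tau^*h_j\in h_j(1+hA'),\qquad \tau^*f_i\in g\,(t_i+hA').
\]
Hence on an open neighbourhood $O$ of $\{h=0\}$, the function $\tau^*g/g$ is a unit and $\tau$ lifts to $\tilde\tau\colon O\to Y_0$, with $\tilde\tau^*(f_i/g)\equiv t_i$ modulo $h$.

We have $I_C\subset h^{-\ell}gA\subset hA$. So $t_i\mapsto f_i/g$ defines a surjection $A'/hA'\to A/hA$. Its composite with $\tilde\tau^*\colon A/hA\to A'/hA'$ is the identity, so both maps are isomorphisms. Since $A$ and $A'$ are domains, $\tilde\tau^*\colon A/h^kA\to A'/h^kA'$ is an isomorphism for all $k$. Thus $\tilde\tau$ identifies the two subschemes $\{h=0\}$ and is \'etale along them. We shrink $O$ so that $\tilde\tau$ is \'etale. This proves the last assertion.

Choose $k$ with $h^k\in\fj$. Let $Y_0'$ be the blow-up of the preimage in $A$ of the ideal $\fj A'/h^kA'$. Its base change along $\tilde\tau$ is the preimage $\widetilde O$ of $O$ in $\widetilde C\times\Aff^c$. Away from $\{h=0\}$ it is an open subset of $X$. This gives (1), (2) and the order of $g$.

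It remains to consider the regular function $u=\tau^*dx/(g^c\,\omega\wedge dt)$ on $C^\circ\times\Aff^c$. By the choice of the $\xi_j$, it equals $1$ on $\{t=0\}$. As $\tau$ is \'etale on $O\setminus\{h=0\}$, the divisor of $u$ on $\widetilde O$ is a combination of the $E_i\times\Aff^c$. Restricting to $\{t=0\}$ shows that it is zero. This gives the order of $dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
\emph{A dlt modification.}
Extend $Y_0'\to Y_0$ to a projective birational morphism $Y'\to Y$ which is an isomorphism outside $\Xi$, such that $Y'$ is smooth and the reduced preimage $E'$ of $\Xi$ is snc. To do so, blow up the closure of the centre and then resolve without changing the snc locus \cite[Theorem 10.45]{KollarSing}.

Run a $(K_{Y'}+E')$-minimal model program with scaling over the normalization of $Y$. For small $\eta>0$, it is also a program for the klt pair $(Y',E'-\eta\,\Xi)$, because $\Xi$ is pulled back from $Y$. So it terminates by \cite[Corollary 1.4.2]{BCHM}. We obtain a dlt pair $(Y'',E'')$ with $K_{Y''}+E''$ nef over $Y$. By Lemma~\ref{lem:tube}(2), nothing changes over $Y_0$, and nothing changes outside $\Xi$. The components of $E''$ are exactly the exceptional divisors of $Y''\to X$.

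Let $\varphi\colon Y''\to\PP^c$ be the projection; it is surjective. By the cone theorem \cite[Theorems 3.25 and 3.35]{KM}, each $(K_{Y''}+E'')$-negative extremal ray over $X$ is spanned by a curve of degree at least $-2n$. Such a curve is not contracted in $Y$, so it has positive degree on $\varphi^*\cO(1)$. Therefore $K_{Y''}+E''+\varphi^*\cO(M)$ is nef over $X$.

Let $\Phi$ be a form of degree $M$ on $\PP^c$, and put
\[
H=\{\Phi=0\},\qquad H''=\varphi^*H,\qquad F=\Phi(g,f_1,\dots,f_c).
\]
By Bertini's theorem, all $\Phi$ in a dense open set have the following properties:
\begin{itemize}
\item $H$ is smooth, and $H''$ is reduced, irreducible and not contained in $E''$;
\item $(Y'',E''+H'')$ is dlt, and the sum of $E'$ and the pull-back of $H$ is an snc divisor on $Y'$;
\item if a stratum $Z$ of $E''$ meets $Y_0'$, then so does every component of $Z\cap H''$.
\end{itemize}
We call such $\Phi$ \emph{good}. The divisor of $F$ on $Y''$ is $M\Xi+H''$. So for good $\Phi$, the polynomial $F$ is irreducible and $(Y'',E''+H'')$ is a dlt modification of $F$. Since $M>c+1$, the canonical bundle of $H$ is ample.

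\smallskip
\emph{Proof of (1).}
The strata of $E''+H''$ are of four kinds:
\begin{enumerate}
\item[(a)] $H''$ itself;
\item[(b)] the strata $Z$ of $E''$;
\item[(c)] the components of $Z\cap H''$, for $Z$ as in (b) with $\varphi(Z)\subset\{z_0=0\}$;
\item[(d)] the $Z\cap H''$, where $Z$ is the closure of $W\times\Aff^c$ for a stratum $W$ of $E$.
\end{enumerate}
A stratum of kind (d) is birational to $W\times H$. We claim that $\Phi$ can be chosen so that no stratum of kind (b) or (c) is stably birational to $Q\times H$.

Fix the restriction to $\{z_0=0\}$ of some good form. The good forms with this restriction make up a dense open subset of an affine space of dimension $\binom{M-1+c}{c}$, and they all give the same strata of kinds (b) and (c). A fixed variety dominates only finitely many varieties of general type up to birational equivalence (\cite{Maehara}, \cite[Corollary 1.4]{HM}). Two of our hypersurfaces that are birational are isomorphic, as their canonical bundles are ample. They are then projectively equivalent, as $c\ge4$ and so their Picard groups are generated by $\cO(1)$. Each birational class thus accounts for a set of forms of dimension at most $(c+1)^2<\binom{M-1+c}{c}$. So we can choose $\Phi$ such that no stratum of kind (b) or (c) dominates $H$. A variety that is stably birational to $Q\times H$ does dominate $H$, because $H$ is not uniruled. This proves the claim.

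Now apply $\epsilon_{Q\times H}$ to \eqref{eq:Z}. The divisor $H''$ has $(\nu,N)=(1,1)$ and gives the term $\delta$. By Lemma~\ref{lem:tube}(3), the closure of $E_i\times\Aff^c$ has $(\nu,N)=(cm_i+a_i,Mm_i)$. The strata of kind (d) therefore give the remaining terms of (1).

\smallskip
\emph{Proof of (2).}
By Proposition~\ref{prop:psi}(1), it suffices to show that $\psi_{F,\lambda}$, formed on $Y$, has zero stalk at every $y\in Y$ with $F(y)=0$. There are three cases.

First suppose that $y$ lies over $H$. Then every point of $Y'$ above $y$ lies on a component of multiplicity one of $\dv F$, whose support is snc. As $\lambda\ne1$, the stalk vanishes by Proposition~\ref{prop:psi}(1) and (3).

In the other two cases $y\in\Xi$, and near $y$ the function $F$ is a unit times the $M$-th power of a generator of $\fa\cO_Y$. If $y\in Y_0$, then $g$ is such a generator. By Lemma~\ref{lem:tube} and Proposition~\ref{prop:psi}(2), the stalk is a stalk of $\psi_{g,\lambda^M}$ on $C$, which is zero by assumption.

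Finally suppose that $y\notin Y_0$. Let $\widehat Y$ be the blow-up of $\fa\cO_{\widehat X}$. The map $\widehat Y\to Y$ is proper and agrees with $\widehat X\to X$ over $\{F\ne0\}$. By Proposition~\ref{prop:psi}(1), it suffices to treat each point $\hat y\in\widehat Y$ above $y$. Let $\hat x$ be its image in $\widehat X$. Choose analytic coordinates at $\hat x$ that include equations $y_k$ for the $G_k$ through $\hat x$. For $k\ge1$ put $n_k=\ord_{G_k}g$, so that $n_k\ge e_0>b_k$. The products below run over the $k\ge1$ with $\hat x\in G_k$.

If $\hat x\notin G_0$, then $\fa$ is generated by $\prod y_k^{b_k}$ near $\hat x$. So $\widehat Y=\widehat X$ there, and $F$ is a unit times $\prod y_k^{Mb_k}$. Some $b_k$ in this product is positive, and $\lambda^{Mb_k}\ne1$ because $b_k$ divides $b$. So the stalk vanishes by Proposition~\ref{prop:psi}(3).

If $\hat x\in G_0$, then $\fa=\prod y_k^{b_k}\cdot\bigl(y_0,\prod y_k^{n_k-b_k}\bigr)$ near $\hat x$. As $g$ does not generate $\fa$ at $\hat y$, the point $\hat y$ is the origin of the chart
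\[
y_0v=\prod y_k^{n_k-b_k}.
\]
There $F$ is a unit times $\bigl(y_0\prod y_k^{b_k}\bigr)^M$. The circle action $(y_0,v)\mapsto(ty_0,t^{-1}v)$ multiplies this monomial by $t^M$, and $\lambda^M\ne1$. So the stalk vanishes by Proposition~\ref{prop:psi}(2) and (3).
\end{proof}

\section{An application to the birational monodromy conjecture}\label{sec:app}

\subsection{Preliminaries: the cone over $V$}

Take $V$ as in Theorem~\ref{thm:V}, and put $\cA=\cO(\cS)\otimes\pi^*\cO(1,1)$. By Theorem~\ref{thm:V}(1) there is an exact sequence
\[
0\to\pi^*\cO(1,1)\to\cA\to L\boxtimes\cO_P\to0.
\]
As $R\pi_*\cO_V=\cO_P$, the first term has no $H^1$. So $H^0(V,\cA)$ has a basis consisting of four sections $h_{ij}$ with divisors $\cS+V_{i*}+V_{*j}$ and of lifts of a basis of $H^0(S,L)$. These ten sections span the anticanonical system on every fibre of $\pi$. They define a morphism $\phi\colon V\to\PP^9$ such that $(\phi,\pi)$ is a closed embedding. On $\cS=S\times P$, the map $\phi$ is the projection to $S$ followed by the embedding given by $L$.

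We now spread out over $B$, keeping the same letters, and regard all total spaces as complex varieties. After shrinking $B$ we may assume the following. The variety $B$ is smooth with trivial tangent bundle, and it is a principal open subset of a hypersurface in $\Aff^6$, hence closed in $\Aff^7$. The morphism $V\to B$ is smooth and projective, $D$ is relatively snc and anticanonical, and the description of $\phi$ holds over $B$. The tangent bundle of $U$ is stably trivial, and all fibres of $U\to B$ have Euler characteristic $0$.

Let $\widetilde C$ be the total space of $\cA^{-1}$; it has dimension $10$. The ten sections are functions on $\widetilde C$, and they define a proper morphism $\rho$ onto a closed subvariety
\[
C\subset\Aff^{10}\times B\subset\Aff^{17}.
\]
Let $E_V\subset\widetilde C$ be the zero section. Let $E_{\cS}$, $E_{i*}$ and $E_{*j}$ be the preimages of the components of $D$, and let $E$ be the sum of these six divisors. On $\widetilde C$ we have
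\begin{equation}\label{eq:h}
\dv h_{ij}=E_V+E_{\cS}+E_{i*}+E_{*j}.
\end{equation}

\begin{lem}\label{lem:cone}
For $n\ge23$, the variety $C\subset\Aff^{17}\subset\Aff^{n-2}$, the four coordinate functions $h_{ij}$ and the morphism $\rho$ form an admissible datum. Every fibre of $\rho$ meets each of $E_V^\circ$ and $E_{\cS}^\circ$ in a set of Euler characteristic $0$.
\end{lem}

\begin{proof}
The map $(\rho,\phi,\pi)\colon\widetilde C\to C\times\PP^9\times P$ is a closed embedding. Outside $E$, its second component is given by the ten coordinates, and its third by the four $h_{ij}$ through the Segre embedding. So $\rho$ is the blow-up of the product of the two ideals that these functions generate. This product contains $h=\prod h_{ij}$.

By \eqref{eq:h}, the zero locus of $h$ is $E$. This divisor is snc, and $K_{\widetilde C}+E$ is the pull-back of $K_V+D\sim0$. The variety $C^\circ\cong U\times\Gm$ has stably trivial tangent bundle. Finally $23=2\cdot10+3$. So the datum is admissible.

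The non-empty fibres of $\rho$ on $E_V^\circ=U$ are the fibres of $U\to B$. Those on $E_{\cS}^\circ$ are copies of $\Gm^2\subset P$.
\end{proof}

\begin{lem}\label{lem:strata}
Let $H$ be a non-uniruled variety and let $W$ be a stratum of $E$. Then $W\times H$ is stably birational to $V_{00}\times H$ if and only if $W$ is $E_{0*}\cap E_{*0}$ or $E_V\cap E_{0*}\cap E_{*0}$.
\end{lem}

\begin{proof}
Each $W$ is stably birational to its image $W'$ in $V$, which is $V$ or a stratum of $D$. We must show that only $W'=V_{00}$ qualifies. By Lemma~\ref{lem:index} and Theorem~\ref{thm:V}(4), we have $R(V_{00}\times H)=B\times H$ and $\ind(V_{00}\times H)=6$.

If $W'\subset\cS$, then $W'$ is stably birational to the total space of the genus one fibration $S\to B$, which is not uniruled. So $\dim R(W'\times H)>\dim(B\times H)$.

Otherwise the generic fibre of $W'\to B$ is a del Pezzo surface, or a fibration in such surfaces over $\PP^1$ or $P$. It is geometrically rationally connected by \cite{GHS}. If $W'\ne V_{00}$, then $W'$ contains one of $V_{0\infty}$, $V_{\infty0}$ and $V_{\infty\infty}$. So $\ind(W'\times H)\le3$, again by Lemma~\ref{lem:index} and Theorem~\ref{thm:V}(4).
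\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $n\ge23$, and let $a_i$, $b$ and $e_0$ be the constants that Theorem~\ref{thm:real} attaches to the datum of Lemma~\ref{lem:cone}. Choose a prime
\[
p>\max\{4e_0,\ M,\ b,\ |a_V|\}.
\]
Write $p$ as a sum of four integers $e_{ij}\ge e_0$, and put $g=\prod h_{ij}^{e_{ij}}$. By \eqref{eq:h},
\begin{equation}\label{eq:m}
m_V=m_{\cS}=p,\qquad 0<m_{i*}<p,\qquad 0<m_{*j}<p.
\end{equation}
Let $F$ and $H$ be given by Theorem~\ref{thm:real} for this $g$ and for $Q=V_{00}$. Put
\[
s_0=-\frac{cp+a_V}{Mp},\qquad \lambda=\exp(2\pi is_0).
\]
Since $0<|a_V|<p$, the denominator of $s_0$ is divisible by $p$, and $\lambda^M$ is a primitive $p$-th root of unity.

By Theorem~\ref{thm:real}(1) and Lemma~\ref{lem:strata},
\[
\epsilon_{V_{00}\times H}(\Zb_F)=\frac{2^n}{2T^{-1}-1}\Bigl(\delta+\Lambda_{0*}(T)\,\Lambda_{*0}(T)\bigl(1+\Lambda_V(T)\bigr)\Bigr).
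\]
The function $\Lambda_V$ has a pole at $T=2^{-s_0}$. The functions $(2T^{-1}-1)^{-1}$, $\Lambda_{0*}$ and $\Lambda_{*0}$ are finite and non-zero there, because $1$, $Mm_{0*}$ and $Mm_{*0}$ are prime to $p$. By Lemma~\ref{lem:pole}, $s_0$ is a pole of $\Zb_F(T)$. This proves (1).

By \eqref{eq:m}, the only components $E_i$ of $E$ with $(\lambda^M)^{m_i}=1$ are $E_V$ and $E_{\cS}$. So Lemma~\ref{lem:cone} and Proposition~\ref{prop:psi}(4) give $\psi_{g,\lambda^M}=0$ on $C$. Moreover $\lambda^{Mb}\ne1$, because $p$ does not divide $b$. By Theorem~\ref{thm:real}(2), $\psi_{F,\lambda}=0$. This proves (2). \qed

\begin{thebibliography}{99}

\bibitem{ACampo} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem{Atiyah} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

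\bibitem{AB} A.~Auel and M.~Bernardara, \emph{Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields}, Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 1--64.

\bibitem{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem{BFPT} F.~Bernasconi, S.~Filipazzi, Zs.~Patakfalvi and N.~Tsakanikas, \emph{A strong counterexample to the log canonical Beauville--Bogomolov decomposition}, arXiv:2407.17260.

\bibitem{BBNV} T.~Biesbrouck, N.~Budur, J.~Nicaise and W.~Veys, \emph{Birational zeta functions}, arXiv:2509.03352.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{Blunk} M.~Blunk, \emph{Del Pezzo surfaces of degree 6 over an arbitrary field}, J. Algebra \textbf{323} (2010), 42--58.

\bibitem{BSZ} N.~Budur, Q.~Shi and H.~Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

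\bibitem{Caldararu} A.~C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, Ph.D. thesis, Cornell University, 2000.

\bibitem{Denef} J.~Denef, \emph{Degree of local zeta functions and monodromy}, Compositio Math. \textbf{89} (1993), 207--216.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem{Dimca} A.~Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem{DN} J.-M. Dr\'ezet and M.~S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{HM} C.~D. Hacon and J.~McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006), 1--25.

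\bibitem{Iomdin} I.~N. Iomdin, \emph{Complex surfaces with a one-dimensional set of singularities}, Siberian Math. J. \textbf{15} (1974), 748--762.

\bibitem{KollarRC} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KollarSing} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Kuznetsov} A.~Kuznetsov, \emph{Derived categories of families of sextic del Pezzo surfaces}, Int. Math. Res. Not. (2021), 9262--9339; arXiv:1708.00522.

\bibitem{Loeser} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem{Looijenga} E.~Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

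\bibitem{Maehara} K.~Maehara, \emph{A finiteness property of varieties of general type}, Math. Ann. \textbf{262} (1983), 101--123.

\bibitem{Merindol} J.-Y. M\'erindol, \emph{Les singularit\'es simples elliptiques, leurs d\'eformations, les surfaces de del Pezzo et les transformations quadratiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 17--44.

\bibitem{MohanKumar} N.~Mohan Kumar, \emph{On two conjectures about polynomial rings}, Invent. Math. \textbf{46} (1978), 225--236.

\bibitem{Mukai} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{NO} J.~Nicaise and J.~C. Ottem, \emph{Tropical degenerations and stable rationality}, Duke Math. J. \textbf{171} (2022), 3023--3075.

\bibitem{NPV} J.~Nicaise, N.~Potemans and W.~Veys, \emph{The dlt motivic zeta function is not well defined}, Michigan Math. J.

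\bibitem{Tougeron} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Veys} W.~Veys, \emph{Introduction to the monodromy conjecture}, in: Handbook of Geometry and Topology of Singularities VII, Springer, 2025.

\bibitem{Xu} C.~Xu, \emph{Motivic zeta function via dlt modification}, Michigan Math. J. \textbf{65} (2016), 89--103.

\end{thebibliography}

\end{document}
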